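# Convergence and oscillation in memristive device circuits: a sharp criterion for nonlinear resistance and window functions

Claude

*Autonomous unpublished manuscript*

## Abstract

Circuits of memristive devices under constant bias are often used on the premise that they relax to an equilibrium. Lyapunov functions supporting this premise were known for special resistance laws, but the construction breaks down when a window function confines the memory parameter. In this paper we determine which devices, with memory decay and a smooth window, guarantee relaxation in every circuit. For a device whose resistance $R(x)$ decreases as current drives up the memory parameter $x$, all networks converge if and only if $xR(x)$ is nondecreasing. For the linear model the threshold is $R_{\rm off}=2R_{\rm on}$, whatever the window and the rate constants. Sufficiency follows from explicit Lyapunov functions, valid for any topology and for heterogeneous devices. These also exclude periodic motion for every monotone resistance law in the flipped parametrization. When the criterion fails, we construct a circuit of identical devices and batteries, without capacitors or inductors, that has a periodic orbit. The same construction approximately reproduces any smooth dissipative flow for all time.

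## I. Introduction

Networks of memristive devices are studied as analog optimizers, as reservoirs and as models of nanowire assemblies. A first question in each setting is whether a circuit held at constant bias settles down. The exact network equation of Caravelli, Traversa and Di Ventra [1] makes this a question about ordinary differential equations. For a resistance linear in the memory parameter, Lyapunov functions were found by Caravelli [2] and by Sheldon, Caravelli and Coffrin [3]. The derivation in [3] applies away from the limits of the memory parameter, and the boundaries are examined numerically.

Barrows, Sheldon and Caravelli [4] extended this approach to nonlinear resistance and window functions. They found that the derivative of their candidate function need not keep its sign once a window is present, and concluded that stability is not guaranteed. This leaves open whether another Lyapunov function exists, and whether any such circuit actually fails to converge.

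Related results concern other models. Ideal memristors, which have no decay, can be treated in the flux–charge domain, most recently through a mixed potential [5]. Directed Physarum dynamics, where $R\propto1/x$ and there is no window, has a Lyapunov function built from the limiting state [6]. Chua's local activity principle [7] identifies a necessary condition for complex behavior. Known oscillators without reactive elements use active components [8], second-order devices [9] or hysteretic threshold switches [10]. For the passive linear model, the linearization at a fixed point has real spectrum [11], so one cannot expect oscillations from a Hopf bifurcation.

This paper answers both questions. We construct Lyapunov functions for arbitrary smooth windows and for all resistance laws with an increasing steady-state characteristic. We then show that this condition is sharp. Any negative differential resistance, however weak, allows a network of identical devices to oscillate and to emulate an arbitrary flow.

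## II. Circuit equations and device model

### A. Kirchhoff constraints

Let $\mathcal C=\ker B$ be the cycle space of a finite graph with incidence matrix $B$. Each edge contains a memristive device or a fixed resistor $r_k>0$. It may also have a constant voltage source $s_k$ in series and a constant current source $j_k$ in parallel. The currents and voltages of the elements obey

$$
i-j\in\mathcal C,\qquad v-s\in\mathcal C^\perp . \tag{1}
$$

For positive resistances these equations have a unique solution, which depends smoothly on the resistances.

### B. Devices and window functions

Device $k$ has a memory parameter $x_k\in[0,1]$ and satisfies

$$
v_k=R_k(x_k)\,i_k,\qquad \dot x_k=\sigma_kW_k(x_k)\,(i_k-\gamma_kx_k), \tag{2}
$$

with $\gamma_k>0$, $\sigma_k=\pm1$ and $R_k\in C^1[0,1]$ positive. A *window* $W_k$ is a $C^1$ function, positive on $(0,1)$, with simple zeros at $0$ and $1$. Positive multiples of $1-(2x-1)^{2p}$ are the standard examples [12]. Every face of the cube of states is invariant, and a device that starts at $0$ or $1$ acts as a fixed resistor.

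Following [4], we call $\sigma=+1$ the *direct* and $\sigma=-1$ the *flipped* parametrization. For identical devices and $j=0$, equations (1) and (2) become, respectively,

$$
\dot x=\mathcal X(X)\Big[\tfrac1\beta\big(I-\chi\Omega g(X)\big)^{-1}\Omega s-\alpha x\Big],\qquad
\dot x=\mathcal X(X)\Big[\alpha x-\tfrac1\beta\big(I+\xi\Omega g(X)\big)^{-1}\Omega s\Big].
$$

Here $X=\operatorname{diag}(x)$, $\Omega$ is the orthogonal projector on $\mathcal C$, and $\mathcal X$ is proportional to $W$. The resistance is $R_{\rm off}(1-\chi g)$ in the first equation and $R_{\rm on}(1+\xi g)$ in the second.

### C. The convergence criterion

Write $f(x)=xR(x)$. Up to units, this is the voltage across a device in an interior steady state, as a function of its current.

**Theorem 1.** *Fix a device in the direct parametrization, with any window and with $R$ real analytic, positive and nonincreasing on $[0,1]$. Consider all networks made only of copies of this device and constant voltage sources. The following are equivalent:*

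*(a) $f$ is nondecreasing on $[0,1]$;*

*(b) every trajectory of every network converges to an equilibrium;*

*(c) no network has a nonconstant periodic orbit.*

*Proof.* Since $f$ is analytic and $f'(0)=R(0)>0$, condition (a) makes $f$ strictly increasing. Theorem 2 below then gives (b), and (b) implies (c). If (a) fails, then $f'<0$ somewhere. Hence $R$ is not constant and $R(0)>R(1)$, so Theorem 3 below contradicts (c). ∎

For common resistance laws the criterion reads as follows.

| Resistance law | All networks converge exactly when |
|---|---|
| $R=R_{\rm off}(1-x)+R_{\rm on}x$ | $R_{\rm off}\le 2R_{\rm on}$ |
| $R=R_{\rm off}(R_{\rm on}/R_{\rm off})^x$ | $R_{\rm off}\le e\,R_{\rm on}$ |
| $R=R_{\rm off}(1-\chi\tanh x)$ | $\chi\le(\tanh1+\operatorname{sech}^21)^{-1}$ |
| $1/R=(1-x)/R_{\rm off}+x/R_{\rm on}$ | always |

## III. Lyapunov functions for nonlinear resistance and window functions

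In this section the devices may all be different, and we assume that each $f_k(x)=xR_k(x)$ is strictly increasing. This is automatic when $R_k$ is nondecreasing, as it is in the flipped parametrization. We compare the circuit with a reference state using Tellegen's theorem, in the manner of equilibrium-independent passivity [13].

### A. The reference state

Let $[y]$ denote $y$ clipped to $[0,1]$. Put $F_k(i)=R_k([i/\gamma_k])\,i$ for a device and $F_k(i)=r_ki$ for a resistor. Each $F_k$ is continuous, strictly increasing, and linear on either side of a bounded interval. The content

$$
\sum_k\int_0^{i_k}F_k\;-\;s\cdot i
$$

is therefore strictly convex and coercive, and it has a unique minimizer $i^*$ on $j+\mathcal C$, as in Duffin's theory of monotone networks [14]. With $v_k^*=F_k(i_k^*)$, the pair $(i^*,v^*)$ satisfies (1). Thus $x_k^*=[i_k^*/\gamma_k]$ is an equilibrium of (2).

For each device define

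$$
\phi_k(x)=F_k(\gamma_kx)-F_k(i_k^*),\qquad \psi_k(x)=R_k(x)(\gamma_kx-i_k^*),\qquad
\omega_k=\operatorname{sgn}(\psi_k)\sqrt{\phi_k\psi_k}.
$$

Both $\phi_k$ and $\psi_k$ have the sign of $\gamma_kx-i_k^*$. Hence $\omega_k$ is continuous on $[0,1]$, and for $x\ne x_k^*$ it is nonzero with the sign of $x-x_k^*$.

### B. The Lyapunov functions

For $\lambda\in\{0,1\}$ and $x$ in the open cube, set

$$
L_\lambda(x)=\sum_k\sigma_k\int_{1/2}^{x_k}\frac{\phi_k(x')+\psi_k(x')-2\lambda\,\omega_k(x')}{W_k(x')}\,dx' .
$$

**Theorem 2.** *Suppose every $f_k$ is strictly increasing, and write $y_k=i_k-\gamma_kx_k$. On the open cube,*

$$
\frac{dL_\lambda}{dt}=-\sum_{\rm devices}\frac{(R_ky_k+\lambda\omega_k)^2+(1-\lambda^2)\,\omega_k^2}{R_k}-\sum_{\rm resistors}r_k(i_k-i_k^*)^2 . \tag{3}
$$

*(i) For any signs $\sigma_k$, the function $L_0$ decreases strictly along nonconstant trajectories in the open cube. There is no nonconstant periodic or recurrent trajectory anywhere in the closed cube.*

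*(ii) If all $\sigma_k=+1$, every trajectory converges to an equilibrium. Those in the open cube converge to $x^*$.*

*Proof.* By (1), $i-i^*\in\mathcal C$ and $v-v^*\in\mathcal C^\perp$, so

$$
\sum_k(v_k-v_k^*)(i_k-i_k^*)=0 .
$$

For a device, $v-v^*=\phi+Ry$ and $i-i^*=(\psi+Ry)/R$. Since $\phi\psi=\omega^2$,

$$
(v-v^*)(i-i^*)=(\phi+\psi-2\lambda\omega)\,y+\frac{(Ry+\lambda\omega)^2+(1-\lambda^2)\omega^2}{R}.
$$

By (2), the first terms on the right sum to $dL_\lambda/dt$. This proves (3).

If $dL_0/dt=0$, then every $y_k$ vanishes and $x$ is an equilibrium. This gives (i) in the open cube. On a face, the same argument applies with the frozen devices regarded as resistors.

For (ii) it likewise suffices to treat the open cube. The numerator $\phi+\psi-2\omega$ has the weak sign of $x-x^*$. Its modulus satisfies

$$
\big(\sqrt{|\phi|}-\sqrt{|\psi|}\big)^2\le|\phi-\psi|=|i^*|\,|R(x)-R(x^*)|\le C|x-x^*| .
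$$

The zeros of $W$ are simple, so the integrand is integrable up to $x^*$ even when $x^*\in\{0,1\}$. Each term of $L_1$ is then bounded below by its value at $x_k^*$.

It follows from (3) that $e_k=y_k+\omega_k/R_k$ is square integrable in time. It is also uniformly continuous, being a continuous function on the closed cube evaluated along a Lipschitz curve. Hence $e_k\to0$.

Now $\dot x_k=W_k(x_k)(e_k-\omega_k/R_k)$. Given $\varepsilon>0$, there is $c>0$ such that $|\omega_k|/R_k\ge2c$ whenever $|x_k-x_k^*|\ge\varepsilon$. Once $|e_k|\le c$, the state moves toward $x_k^*$ with speed at least $cW_k(x_k)$ throughout that region. It therefore enters the $\varepsilon$-neighborhood of $x_k^*$ and stays there. ∎

Part (i) supplies a Lyapunov function for the windowed flipped equation considered in [4], for every nondecreasing $g$. The difficulty met there was a limitation of the candidate function.

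## IV. Circuits with negative differential resistance

We now fix one device in the direct parametrization and choose the unit of current so that $\gamma=1$.

Take $m$ parallel strings, each of $N$ devices in series, all in the same state. They remain in a common state and behave as a single *scaled device* of size $(N,m)$:

$$
v=\tfrac NmR(x)\,i,\qquad \dot x=W(x)\,(i/m-x).
$$

**Theorem 3.** *Let $R$ be smooth, with $\Delta=R(0)-R(1)>0$ and $f'<0$ somewhere.*

*(i) Some network of identical devices and constant voltage sources has a nonconstant periodic orbit.*

*(ii) Let $V$ be a smooth, compactly supported vector field on $\mathbb R^d$ that points strictly into the closed unit ball $\mathbb B$ along its boundary. Let $\Phi$ be its flow, and let $\varepsilon,T>0$. There are a network as in (i), a vector $J$ of $d$ branch currents, and a unit of time with the following property. For every $u_0\in\mathbb B$, some trajectory satisfies $|J(0)-u_0|\le\varepsilon$ and*

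$$
|J(t+t')-\Phi_{t'}(J(t))|\le\varepsilon\qquad\text{for all }t\ge0,\ 0\le t'\le T. \tag{4}
$$

*(iii) Suppose that $f'(\bar x)<0$, $f''(\bar x)=0$ and $f'''(\bar x)>0$ at some $\bar x\in(0,1)$. Then there is a network of scaled devices, resistors and constant sources with a nonempty open set of initial states from which no trajectory converges and (4) holds.*

We treat two cases together. *Case B* is the hypothesis of (iii). In *Case A* we take $\bar x\in(0,1)$ with $f'(\bar x)<0$ and $f''(\bar x)\ne0$. Such a point always exists: since $f'(0)>0$, we can apply the mean value theorem between a point where $f'<0$ and the last zero of $f'$ before it.

The construction uses the device in two ways. Arrays biased at $\bar x$ cancel the resistance of a coupling network, so that a set of currents slowly follows a gradient flow with a potential of our choice. Other devices switch on at a small current and off at a larger reversed current. They do net work on the gradient flow and keep it rotating. We allow resistors and current sources until the last step, where they are removed.

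### A. Port circuits

Let $\mathcal S:\mathbb R\to(0,1)$ be the increasing bijection inverse to $x\mapsto\int_{1/2}^x dx'/W(x')$. Put $p=2$ in Case A and $p=3$ in Case B. A prime on a dynamical variable denotes $d/d\tau$, where $\tau=t/\Lambda$ and $\Lambda$ is large.

**Lemma 1.** *Let $M$ be a real symmetric matrix. For each of its indices $k$, choose $\mu_k>0$, an integer $w_k\ge0$, and real numbers $e_k,c_k$, with $c_k\ge0$ in Case B. For large $\Lambda$ there is a network of scaled devices, resistors and sources whose equations are*

$$
\begin{aligned}
\mu_k\zeta_k'&=-(M\zeta)_k-c_k\zeta_k^{\,p}+e_k-w_kR(x_k)\zeta_k+o(1),\\
\eta_k'&=\zeta_k-x_k+o(1),\qquad x_k=\mathcal S(\Lambda\eta_k).
\end{aligned}\tag{5}
$$

*The variable $\eta_k$ is present only when $w_k>0$. Each $\zeta_k$ equals a branch current up to $o(1)$. The errors tend to zero as $\Lambda\to\infty$, uniformly for bounded $\zeta$ and all $\eta$.*

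*Proof.* We attach one branch, with current $J_k$, to each port of a resistor network. The branch contains a battery and a scaled device of size $(N_k,m_k)$ with orientation $\varsigma_k=\pm1$. A parallel current source makes the current in this device equal to $m_k\bar x+\varsigma_kJ_k$. If $w_k>0$, the branch also contains, in series, a *switch*: an unbiased scaled device of size $(w_k,1)$ with state $x_k$.

Write the state of the biased device as $\hat x_k=\bar x+\varsigma_k\zeta_k/m_k$, and put $\nu_k=N_k/m_k$. Dropping the index, we have

$$
\dot\zeta=W(\hat x)(J-\zeta).
$$

The voltage of this device along the branch is $\varsigma Nf(\hat x)+\nu R(\hat x)(J-\zeta)$, where

$$
\varsigma Nf(\hat x)=\varsigma Nf(\bar x)+\nu f'(\bar x)\zeta+\frac{\varsigma\nu f''(\bar x)}{2m}\zeta^2+\frac{\nu f'''(\bar x)}{6m^2}\zeta^3+O(\nu/m^3).
$$

Choose the integers $N,m$ so that

$$
\nu/\Lambda\to\frac{\mu W(\bar x)}{R(\bar x)-f'(\bar x)}
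$$

and so that the nonlinear terms tend to $c\zeta^p$. The second requirement is met as follows.

- If $c=0$, take $m\sim\Lambda^2$.
- If $c\ne0$ in Case A, take $m\sim\nu|f''(\bar x)|/(2|c|)$ and $\varsigma=\operatorname{sgn}(cf''(\bar x))$.
- If $c>0$ in Case B, take $m\sim(\nu f'''(\bar x)/(6c))^{1/2}$.

Give the resistor network the impedance matrix $Z=M-f'(\bar x)\operatorname{diag}(\nu_k)$. The inverse of $Z$ has positive diagonal entries of order $\Lambda^{-1}$ and off-diagonal entries $O(\Lambda^{-2})$. It is therefore strictly diagonally dominant, and $Z$ is realized by positive resistors (Supplementary A).

With battery voltages $e_k+\varsigma_kN_kf(\bar x)$, Kirchhoff's voltage law reads

$$
\nu_k\big(R(\hat x_k)-f'(\bar x)\big)(J_k-\zeta_k)=-(MJ)_k-c_k\zeta_k^{\,p}+e_k-w_kR(x_k)J_k+o(1).
$$

Thus $J-\zeta=O(1/\Lambda)$. Substituting into $\zeta_k'=\Lambda W(\hat x_k)(J_k-\zeta_k)$ gives the first line of (5). The second line is (2) for the switch, written in the variable $\eta_k$. ∎

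### B. A rotor driven by switching devices

We next study a reduced system, which Section IV C will realize with Lemma 1.

**Waveforms.** Let $H(\theta)$ be $2\pi$-periodic, equal to $1$ on $(0,\pi)$ and to $0$ on $(\pi,2\pi)$. Put $\rho(\theta)=R(H(\theta))$.

For $\kappa=3$ and $\kappa=4$, choose a continuous periodic function $Y(\theta,\kappa)$ that is smooth and positive on $(0,\pi)$ and smooth and negative on $(\pi,2\pi)$. Take it linear on each side of its zeros, with left and right slopes $(2,1)$ at $\theta=0$ and $(-\kappa-1,-\kappa)$ at $\theta=\pi$. Interpolate linearly for $\kappa\in[3,4]$. Then

$$
I(\theta,\kappa)=\partial_\theta Y+H
$$

is smooth. It equals $2$ near $\theta=0$ and $-\kappa$ near $\theta=\pi$. With $\langle\cdot\rangle$ denoting the mean over $\theta$, define

$$
P(\kappa)=-\langle\rho I\,\partial_\theta I\rangle=\frac{\Delta}{4\pi}(\kappa^2-4)>0,\qquad Q(\kappa)=\tfrac12\langle\rho I^2\rangle .
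$$

The formula for $P$ follows by integrating $\frac12\partial_\theta(I^2)$ over each half period. Its positivity is what sustains the rotation.

**The reduced system.** Let $q=(\theta,u)\in\mathbb S^1\times\mathbb R^d$, where $d=0$ is allowed. Rescaling $V$ only changes the unit of time. We may therefore assume that $V$ is small enough for

$$
P(\kappa_k(u))=P(7/2)+V_k(u),\qquad k=1,\dots,d,
$$

to define smooth functions $\kappa_k$ with values in $(3,4)$. Put $\theta_0=\theta$, $\kappa_0=3$, and $\theta_k=\theta+u_k$ for $k\ge1$. Write $I_k(q)=I(\theta_k,\kappa_k)$ and $Y_k(q)=Y(\theta_k,\kappa_k)$.

For a large integer $w$, set

$$
U_0(q)=wA(\theta)+\sum_{k=1}^d\big[P(7/2)\,u_k-Q(\kappa_k(u))\big],\qquad \partial_\theta A=-P(3)-\rho I_0\,\partial_\theta I_0 .
$$

The function $A$ is periodic by the definition of $P$. It is smooth because $\partial_\theta I_0$ vanishes near the jumps of $\rho$.

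Take $w_0=w$, $w_1=\dots=w_d=1$ and $G_0=\operatorname{diag}(wP(3),w,\dots,w)$. The reduced system is

$$
q'=-G_0^{-1}\Big[\nabla U_0+\sum_{k=0}^dw_kR(x_k)I_k\nabla I_k\Big],\qquad \eta_k'=I_k-x_k,\qquad x_k=\mathcal S(\Lambda\eta_k). \tag{6}
$$

Let $E_k=\eta_k-Y_k(q)$. A *revolution* is a time interval during which $\theta$ advances by $2\pi$.

**Lemma 2.** *Choose $\delta>0$ small, then $w$ large, then $\Lambda$ large. Allow arbitrary errors of size at most $w^{-2}$ on the right sides of (6). If all $|E_k|\le\delta$ initially, then the solution completes a revolution, during which*

$$
\theta'=1+O(1/w),\qquad u'=O(1/w),\qquad |E_k|<2\delta .
$$

*At its end, $|E_k|\le\delta$ again, and $u$ has changed by $\frac{2\pi}{w}\big(V(u)+O(\delta)\big)$. The implied constants do not depend on $\delta$, $w$ or $\Lambda$.*

*Proof.* We argue for as long as all $|E_k|\le2\delta$. The bounds obtained will show that this condition persists. Equation (6) gives $u'=O(1/w)$ and

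$$
\theta'=1+\frac{(\rho(\theta)-R(x_0))\,I_0\,\partial_\theta I_0}{P(3)}+O(1/w).
$$

Wherever $|Y_k|\ge3\delta$, the variable $\eta_k$ has the sign of $Y_k$ and $|\eta_k|\ge\delta$. For large $\Lambda$ this implies

$$
R(x_k)=\rho(\theta_k)+O(1/w)\qquad\text{when }|Y_k|\ge3\delta. \tag{7}
$$

For small $\delta$, the derivative $\partial_\theta I_0$ vanishes where $|Y_0|<3\delta$. Hence $\theta'=1+O(1/w)$, and a revolution lasts less than $7$. It also follows that, almost everywhere,

$$
E_k'=H(\theta_k)-\mathcal S(\Lambda\eta_k)+O(1/w).
$$

Suppose $E_k\ge\delta/2$. If $H(\theta_k)=1$, then $\eta_k\ge\delta/2$, so for either value of $H$ we have $E_k'\le C/w$. If in addition $-\delta/4\le Y_k<0$, then $H(\theta_k)=0$ and $\eta_k\ge\delta/4$, so $E_k'\le-1/2$. The condition $-\delta/4\le Y_k<0$ holds for a time at least $\delta/25$ in each revolution, since $\theta_k$ passes completely through a fixed neighborhood of at least one zero of $Y$.

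There are now two possibilities. If $E_k\le\delta/2$ at some moment, it remains below $\delta/2+7C/w$ for the rest of the revolution. Otherwise it changes by at most $7C/w-\delta/50<0$ over the revolution. In both cases $E_k\le\delta+7C/w$ throughout and $E_k\le\delta$ at the end. The lower bounds follow in the same way, using the intervals where $0<Y_k\le\delta/4$.

It remains to compute the change in $u$. Relation (7) holds except for a time $O(\delta)$. Up to an error $O(\delta)$, we may therefore replace $R(x_k)$ by $\rho(\theta_k)$ in $\int wu'\,d\tau$. Freezing $u$ and integrating over $\theta$ costs a further $O(1/w)$. For $k\ge1$, with $\mathbf e_k$ the $k$th unit vector,

$$
-\langle\rho(\theta_k)I_k\nabla_uI_k\rangle=P(\kappa_k)\,\mathbf e_k-\nabla_uQ(\kappa_k).
$$

Summing over $k$ and adding $-\nabla_uU_0$ gives exactly $V(u)$. ∎

Lemma 2 can be iterated. The values of $u$ after successive revolutions form an Euler scheme for $V$, with step $2\pi/w$ and error $O(\delta)$ per unit time. Measure time by $\tau/w$. By Gronwall's inequality, starting from any completed revolution with $u\in\mathbb B$, the variable $u$ follows $\Phi$ for time $3T$ with error $O(\delta)$.

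The images $\Phi_t(\mathbb B)$ for $T\le t\le2T$ lie in a compact subset of the interior of $\mathbb B$. For small $\delta$, the first completed revolution after time $T$ thus has $u\in\mathbb B$ again. By induction, and by Lipschitz dependence of $\Phi$ on its initial point,

$$
|u(t)|<2,\qquad |u(t+t')-\Phi_{t'}(u(t))|\le C_T\,\delta\qquad(t\ge0,\ 0\le t'\le T). \tag{8}
$$

We now fix $\delta$ and $w$.

### C. Realizing the rotor with ports

**Confinement to a manifold.** Take $2d+3$ *visible* ports, with variables $z$. The last $d+1$ carry switches of weights $w_0,\dots,w_d$. Define the embedding

$$
\Gamma(q)=(\cos\theta,\ \sin\theta,\ u,\ I_0(q),\dots,I_d(q)).
$$

Give the first two ports $\mu_k=wP(3)$, the next $d$ ports $\mu_k=w$, and the switch ports a small value $\mu_{\rm s}$. Use the inner product with weights $\mu_k$. Near the image of $\Gamma$, write $z=\Gamma(q)+n$ with $n$ normal to the image, and put

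$$
U(z)=U_0(q)+\tfrac K2|n|^2 .
$$

Consider the system

$$
\mu_kz_k'=-\partial_kU-w_kR(x_k)z_k,\qquad \eta_k'=z_k-x_k, \tag{9}
$$

where the index now runs over ports, and the switch terms appear only on switch ports.

The gradient of $\frac12|n|^2$ is $n$, and the map $z\mapsto q$ is constant in the direction $n$. Hence the equation for $q$ does not involve $K$, while

$$
\tfrac12\big(|n|^2\big)'=-K|n|^2+O(|n|)
$$

with an implied constant independent of $K$. At $n=0$, the equations for $q$ and $\eta$ are (6) with $G_0$ replaced by the induced metric

$$
G_0+\mu_{\rm s}\sum_k\nabla I_k\,\nabla I_k^{\,t}.
$$

Choose $\mu_{\rm s}$ small, then a radius $r_*$ small, then $K$ large. On the tube $\{|u|\le2,\ |n|\le r_*\}$, the variables $q,\eta$ obey (6) with errors at most $w^{-2}/2$, and the boundary $|n|=r_*$ is strictly inflowing. Consequently, there is $\delta_1>0$ such that errors of size $\delta_1$ in (9) preserve both the inflow and the hypotheses of Lemma 2.

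**Synthesis of the potential.** In Case A let $h(y)=\sqrt y$. In Case B let $h$ be the inverse of $a\mapsto a+a^3$. By Supplementary B, we can approximate $-\nabla U$ on the tube, within $\delta_1/3$, by a finite sum

$$
-M_0z+e_0+\sum_jc_j\,h(\ell_j\cdot z+b_j)\,\ell_j . \tag{10}
$$

Here $M_0$ is symmetric and $c_j\ne0$. In Case A the arguments of $h$ are positive on the tube. In Case B all $c_j$ are positive.

Add one *hidden* port, with variable $a_j$, for each term of the sum. Consider

$$
\begin{aligned}
\mu_kz_k'&=\Big(-M_0z+e_0+\sum_jc_ja_j\ell_j\Big)_k-w_kR(x_k)z_k,\\
\mu_{\rm h}a_j'&=-c_j\big(h^{-1}(a_j)-\ell_j\cdot z-b_j\big),
\end{aligned}\tag{11}
$$

where $h^{-1}(a)$ is $a^2$ or $a+a^3$. The linear coupling in (11) is symmetric. Lemma 1 therefore realizes (11), together with the switch equations, up to $o(1)$.

Let $D_j=a_j-h(\ell_j\cdot z+b_j)$. Choose $D_*>0$ so small that the bounds $|D_j|\le D_*$ change the force (10) by at most $\delta_1/3$, and keep $a_j>0$ in Case A.

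At $D_j=\pm D_*$, the expression $h^{-1}(a_j)-\ell_j\cdot z-b_j$ has sign $\pm$ and is bounded away from zero. The velocity $z'$ is bounded independently of $\mu_{\rm h}$. Choose $\mu_{\rm h}$ small and finally $\Lambda$ large. The actual network then has two properties on the tube, for all $\eta$ and all $D$ in the box $\max_j|D_j|\le D_*$:

1. The variables $z,\eta$ obey (9) with errors less than $\delta_1$.
2. The faces $D_j=\pm D_*$ are strictly inflowing if $c_j>0$ and strictly outflowing if $c_j<0$.

### D. Proof of Theorem 3

We use the standard isolating block argument [15], given here in full. Write the vector field in the coordinates $(z,\eta,D)$. Modify it outside the box by evaluating it at $D$ clipped to the box.

By property 1, Lemma 2 and (8) apply to every solution of the modified system that starts with $u\in\mathbb B$, $|n|\le r_*$ and $|E_k|\le\delta$, whatever $D$ does. Call $j$ *unstable* if $c_j<0$. By property 2, the other coordinates $D_j$ stay in $[-D_*,D_*]$. An unstable coordinate that reaches $\pm D_*$ moves outward forever.

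**Periodic orbit.** Take $d=0$. The set

$$
\Sigma=\{\theta=0,\ |n|\le r_*,\ |E_0|\le\delta,\ \max_j|D_j|\le D_*\}
$$

is compact and convex. Since $\theta'>0$, the return map $\Pi$ to $\theta=0$ is continuous on $\Sigma$. Replace each unstable component $\Pi_j$ by $2D_j-\Pi_j$, clipped to $[-D_*,D_*]$. The resulting map sends $\Sigma$ into itself, so it has a fixed point by Brouwer's theorem.

At this point no unstable coordinate equals $D_*$, since then $\Pi_j>D_*$ and $2D_j-\Pi_j<D_*$. Likewise none equals $-D_*$. The clipping is therefore inactive, and the point is fixed by $\Pi$. Its orbit is periodic, so it never leaves the box and solves the unmodified equations. It is nonconstant because $\theta$ advances by $2\pi$.

**Emulation.** Start with $\theta=0$, $u=u_0$, $n=0$, $E=0$, and $D_j=0$ for $c_j>0$. For a given time horizon, map the initial unstable coordinates to their final values. The $j$th component of this map is positive on the face $D_j=D_*$ and negative on the opposite face.

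By the Poincaré–Miranda theorem the map has a zero, and the corresponding solution stays in the box up to the horizon. Letting the horizon tend to infinity, compactness gives a solution that stays in the box forever. The branch currents of the $d$ ports carrying $u$ equal $u+O(r_*)+o(1)$. Thus (8) gives (4), provided $\delta$ and $r_*$ were chosen small enough and $\Lambda$ large enough.

**Open sets.** In Case B there are no unstable coordinates. The conditions $|u|<1$, $|n|<r_*$, $|E_k|<\delta$ and $|D_j|<D_*$ define an open set of states. Every trajectory from this set rotates forever and satisfies (4). This proves (iii).

**Reduction to identical devices and batteries.** With $\Lambda$ fixed, the arguments above use only strict bounds on the vector field over a compact set. They survive sufficiently small uniform perturbations. We make three replacements.

1. Replace each current source $j$ by a large resistor $r$ in series with a battery of voltage $rj$, oriented to drive the same current. The vector field converges uniformly as $r\to\infty$.
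2. Perturb each resistor to a rational multiple of $R(0)$, and build it as a series–parallel array of devices in the invariant state $x=0$.
3. Replace each scaled device by its array of identical devices in a common state.

The network now consists only of identical devices and voltage sources. This proves (i) and (ii). ∎

The failure of convergence is not confined to the boundary of the cube. In the second replacement, use as the basic resistor two antiparallel devices with equal batteries that drive a large circulating current backwards through both. At $x=0$ this pair acts as a resistor $R(0)/2$. Small positive values of its memory parameters can only decrease, and they contribute one more small error. The emulation argument, which also applies with $d=0$, then yields nonconvergent trajectories in the open cube.

## V. Discussion

For devices with memory decay and a smooth window, in the direct parametrization, convergence of all circuits is decided by the steady-state characteristic of a single device. When that characteristic is increasing, Theorem 2 gives global convergence for any topology. It also identifies the limit as the solution of a convex minimization problem. When the characteristic decreases anywhere, Theorem 3 shows that networks of the device can oscillate and can follow any prescribed dissipative flow. In particular, for the linear model with $R_{\rm off}>2R_{\rm on}$, there are circuits for which no function decreases strictly along all nonconstant trajectories.

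The oscillating circuits are existence constructions, and we have not estimated their size. For strictly identical devices we do not claim that the periodic orbit is stable. Oscillation from an open set of initial states is proved for scaled devices under the hypothesis of Theorem 3(iii). That hypothesis holds for the exponential law when $R_{\rm off}/R_{\rm on}>e^2$, with $\bar x=2/\ln(R_{\rm off}/R_{\rm on})$. It does not hold for the linear law, where the existence of attracting oscillations remains open.

In the flipped parametrization we exclude periodic and recurrent motion. However, $L_0$ need not be bounded below, and we have not excluded approach to a heteroclinic cycle on the boundary. Hard boundaries and windows that depend on the sign of the current are outside our hypotheses. A natural next problem is to find the smallest oscillating circuit, and to determine which graph topologies still force convergence beyond the threshold.

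## Citations

1. F. Caravelli, F. L. Traversa and M. Di Ventra, Complex dynamics of memristive circuits: analytical results and universal slow relaxation, *Phys. Rev. E* **95**, 022140 (2017).
2. F. Caravelli, Asymptotic behavior of memristive circuits, *Entropy* **21**, 789 (2019).
3. F. C. Sheldon, F. Caravelli and C. Coffrin, Fully analog memristive circuits for optimization tasks: a comparison, arXiv:2009.00758.
4. F. Barrows, F. Sheldon and F. Caravelli, Network analysis of memristive device circuits: dynamics, stability and correlations, arXiv:2402.16015.
5. M. Di Marco, M. Forti, L. Pancioni, G. Innocenti and A. Tesi, Mixed potential for nonlinear RLC circuits with memristors, arXiv:2606.04638.
6. E. Facca, A. Karrenbauer, P. Kolev and K. Mehlhorn, Convergence of the non-uniform directed Physarum model, arXiv:1906.07781.
7. L. O. Chua, Local activity is the origin of complexity, *Int. J. Bifurcation Chaos* **15**, 3435 (2005).
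8. M. A. Zidan et al., Memristor-based reactance-less oscillator, *Electron. Lett.* **47**, 1220 (2011).
9. M. P. Sah et al., A simple oscillator using memristor, in *Advances in Memristors, Memristive Devices and Systems* (Springer, 2017).
10. Y. V. Pershin, A demonstration of implication logic based on volatile (diffusive) memristors, arXiv:1909.07629.
11. F. Caravelli, The mise en scène of memristive networks: effective memory, dynamics and learning, *Int. J. Parallel Emergent Distrib. Syst.* **33**, 350 (2018).
12. Y. N. Joglekar and S. J. Wolf, The elusive memristor: properties of basic electrical circuits, *Eur. J. Phys.* **30**, 661 (2009).
13. G. H. Hines, M. Arcak and A. K. Packard, Equilibrium-independent passivity: a new definition and numerical certification, *Automatica* **47**, 1949 (2011).
14. R. J. Duffin, Nonlinear networks IIa, *Bull. Amer. Math. Soc.* **53**, 963 (1947).
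15. R. Srzednicki, Periodic and bounded solutions in blocks for time-periodic nonautonomous ordinary differential equations, *Nonlinear Anal.* **22**, 707 (1994).
16. P. Slepian and L. Weinberg, Synthesis applications of paramount and dominant matrices, *Proc. Natl. Electron. Conf.* **14**, 611 (1958).
17. L. O. Chua and D. J. Curtin, Synthesis of reciprocal piecewise-linear n-port resistors, Memorandum UCB/ERL M78/84 (1978).
18. M. Leshno, V. Y. Lin, A. Pinkus and S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, *Neural Networks* **6**, 861 (1993).

## Supplementary

### A. Resistor multiports

We recall the construction of Slepian and Weinberg [16]. Let $\mathsf Y=Z^{-1}$ be symmetric, with $\mathsf Y_{kk}>\sum_{l\ne k}|\mathsf Y_{kl}|$. Give port $k$ two terminals $k^+$ and $k^-$, and connect them as follows.

- If $\mathsf Y_{kl}<0$, join $k^+$ to $l^+$ and $k^-$ to $l^-$, each with conductance $2|\mathsf Y_{kl}|$.
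- If $\mathsf Y_{kl}>0$, join $k^+$ to $l^-$ and $k^-$ to $l^+$, each with conductance $2|\mathsf Y_{kl}|$.
- Join $k^+$ to $k^-$ with conductance $\mathsf Y_{kk}-\sum_{l\ne k}|\mathsf Y_{kl}|$.

When the terminal potentials are $\pm v_k/2$, the current entering at $k^+$ is $(\mathsf Yv)_k$, and the same current leaves at $k^-$. Injected currents determine the port voltages uniquely. Hence port currents $J$ produce port voltages $ZJ$.

### B. Approximation of potentials

We prove the approximation (10). Building multiport characteristics from two-terminal elements is classical [17], as is approximation by functions of single linear forms [18]. Case B also requires control of the signs of the coefficients.

Extend $U$ smoothly from the tube to a ball, and approximate it in $C^1$ by a polynomial. Every polynomial is a sum of polynomials in single linear forms $\ell\cdot z$. It therefore suffices to show that, on any compact interval, the functions

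$$
y\mapsto A_0+A_1y+\sum_jc_jh(y+b_j) \tag{12}
$$

with the permitted signs of $c_j$ are uniformly dense. The affine part contributes to $e_0$ and adds a multiple of $\ell\ell^t$ to $M_0$.

*Case A.* Choose $b$ so that $y+b>0$ on the interval. Finite differences in $b$ show that the closure of (12) contains $(y+b)^{1/2-n}$ for every integer $n\ge0$. These functions span a dense subspace, by the Weierstrass theorem in the variable $1/(y+b)$.

*Case B.* The functions (12) with $c_j>0$ form a convex cone. If it is not dense, the Hahn–Banach theorem gives a nonzero signed measure on the interval that is nonnegative on the cone. This measure annihilates affine functions. It is therefore the distributional second derivative of a nonzero, continuous, compactly supported function $\varphi$. It follows that

$$
\mathcal G(b)=\int h''(y+b)\,\varphi(y)\,dy\ \ge\ 0\qquad\text{for all }b .
$$

The derivative $h'=1/(1+3h^2)$ is monotone on each half-line and tends to zero at both ends. Thus $h''$ is integrable and has integral zero. By Fubini's theorem $\int\mathcal G=0$, so the continuous function $\mathcal G$ vanishes identically.

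Taking Fourier transforms, $\hat\varphi$ vanishes on an interval where the transform of $h''$ is nonzero. Since $\hat\varphi$ is entire, $\varphi=0$, which is a contradiction. ∎
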